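# Which generalized partially linear models allow doubly robust estimation?

Claude

*Autonomous unpublished manuscript*

## Abstract

When the effect of an exposure is estimated by regression, the adjustment for covariates may be misspecified or learned only slowly. Doubly robust estimators guard against this by drawing on a second model for the exposure. In generalized partially linear models, such estimators are well understood for the identity, log, and logit links. The logit case required a new parametrization of the exposure distribution, and it has not been known which other links can be rescued in this way. We answer this question for binary and continuous exposures, over all variation-independent parametrizations of the exposure distribution within covariate strata. For a binary exposure, double robustness is possible exactly for the canonical links of the six exponential families with quadratic variance. For any exposure, these are also the only links whose efficient score can be made doubly robust for every outcome variance. For a continuous exposure, every analytic link has a doubly robust estimator. In contrast, for probit regression with finitely many exposure levels, no estimator attains the doubly robust rate.

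## 1 Introduction

When studying the effect of an exposure in observational data, analysts often use a generalized partially linear model [15]. The exposure enters through a single coefficient, and the confounders enter through an unknown function. With many confounders this function is hard to estimate, and errors in it carry over to the coefficient. A doubly robust estimating function uses a second nuisance function describing the exposure, and it remains unbiased if either nuisance function is correct. Its bias is then typically a product of two estimation errors, so that one nuisance function may be learned more slowly than the $n^{-1/4}$ rate usually required in debiased machine learning [4].

Such estimating functions have long been available for the identity and log links, with the distribution of the exposure given the covariates as the second nuisance function [11, 13]; see [20] for a recent implementation. For the logit link, none exists with this choice [13, 17]. However, one does exist if the analyst instead models the exposure among individuals without the outcome [3, 17], and this construction has since been simplified and combined with machine learning [16, 8]. For general links, inference has been developed without exact double robustness [15, 18]. General existence results either take the parametrization as given [13, 19] or concern functionals in nonparametric models [14]. They do not say whether some parametrization would work for, say, the probit link. To our knowledge, this question has remained open since the logit case was resolved.

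In this work, we allow the parametrization to be arbitrary and find that the answer depends on the exposure. Call a link *quadratic* if its inverse $m$ satisfies $m'=V(m)$ for a polynomial $V$ of degree at most two. For a binary exposure, we show that double robustness is possible if and only if the link is quadratic. For the probit, Cauchy, and complementary log-log links, we show that no finite number of exposure levels helps, and we prove a minimax lower bound that applies to all estimators. For a continuous exposure, we construct a doubly robust estimating function for every link, with a closed form in the probit case.

We proceed as follows. Section 2 sets up the problem and characterizes the quadratic links. Section 3 treats discrete and continuous exposures and describes a cross-fitted estimator. Its asymptotic behavior and the lower bound are given in Section 4. Section 5 applies the results to common links, and Section 6 discusses their scope. The longer proofs are in the Appendix.

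## 2 Double Robustness in Generalized Partially Linear Models

### 2.1 Notation

Let $Y$ be an outcome, $A$ an exposure, and $X$ a vector of covariates. We observe $n$ independent copies of $(X,A,Y)$ and assume that
$$
\mathbb E(Y\mid A,X)=m\{\theta_0A+\omega(X)\}. \tag{1}
$$
The parameter of interest is $\theta_0\in\Theta$, and $\omega$ is an unknown measurable function with values in $\Omega$. Both $\Theta$ and $\Omega$ are compact intervals of positive length. The model restricts only the conditional mean of $Y$.

The exposure takes values in $\mathcal A$, which is either $[0,1]$ or a finite set $\{a_1,\dots,a_K\}\subset[0,1]$ containing $0$ and $1$. In the finite case, $\int\cdot\,da$ denotes a sum. Let $\mathcal P$ be the set of densities on $\mathcal A$ that are bounded and bounded away from zero. The density of $A$ given $X=x$ is assumed to lie in $\mathcal P$.

The inverse link $m$ is real analytic, with $m'>0$, on an open interval containing $\theta a+w$ for all $\theta\in\Theta$, $a\in[0,1]$, and $w\in\Omega$. Define $V$ by $m'=V(m)$. When $\theta$ is fixed, we write
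$$
m_w(a)=m(\theta a+w),\qquad m'_w(a)=m'(\theta a+w).
$$

### 2.2 Importance of the parametrization

A *parametrization* consists of a set $\mathcal N$ and, for each $(\theta,w)\in\Theta\times\Omega$, a bijection $\nu\mapsto\pi(\cdot\,;\theta,w,\nu)$ from $\mathcal N$ onto $\mathcal P$. The second nuisance function $\nu_0$ is defined by writing the density of $A$ given $X=x$ as $\pi\{\cdot\,;\theta_0,\omega(x),\nu_0(x)\}$. Thus $\theta_0$, $\omega(x)$, and $\nu_0(x)$ vary independently, and no restriction is added to the model.

Our negative results cover all such parametrizations. Our positive results use *tilts*, for which $\mathcal N=\mathcal P$ and
$$
\pi(a;\theta,w,q)=\frac{k(a;\theta,w)\,q(a)}{\int k(a';\theta,w)\,q(a')\,da'}
$$
for a known function $k$ that is bounded and bounded away from zero. Taking $k=1$ gives the usual propensity score. For a binary outcome, $k=1/(1-m_w)$ makes $q$ the density of $A$ given $Y=0$ and $X$. This second choice is the one that succeeds for the logit link.

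We consider estimating functions
$$
U=h(A;\theta,w,\nu)\,\{Y-m(\theta A+w)\},
$$
where $h$ is bounded in $a$ and $(w,\nu)$ are working values for $\{\omega(X),\nu_0(X)\}$. Every such function is unbiased at $\theta_0$ when $w$ is correct. We call $h$ *doubly robust at $\theta$* if, for every $w\in\Omega$ and $\nu\in\mathcal N$,
$$
\int h(a;\theta,w,\nu)\,\{m_v(a)-m_w(a)\}\,\pi(a;\theta,v,\nu)\,da=0\quad\text{for all }v\in\Omega, \tag{2}
$$
and
$$
\int h(a;\theta,w,\nu)\,a\,m_w'(a)\,\pi(a;\theta,w,\nu)\,da\ne0. \tag{3}
$$
Condition (2) says that $U$ is unbiased when $\nu$ is correct, whatever the true value $v$ of $\omega(X)$. Condition (3) says that $U$ carries information about $\theta$. We abbreviate $\pi(\cdot\,;\theta,v,\nu)$ to $\pi_v$.

For a weight $\rho(a)>0$ that is bounded and bounded away from zero, let
$$
h_\rho(a;\theta,w,\nu)=\rho(a)(a-\bar a_\rho),\qquad
\bar a_\rho=\frac{\int a\,\rho\, m'_w\,\pi_w\,da}{\int \rho\, m'_w\,\pi_w\,da}. \tag{4}
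$$
The choice $\rho(a)=m_w'(a)/\operatorname{var}(Y\mid A=a,X)$ gives the efficient score in model (1) [2]. Every $h_\rho$ satisfies (3), because the integral there equals $\int\rho\,(a-\bar a_\rho)^2m_w'\pi_w\,da>0$.

### 2.3 Proposed parametrization for quadratic links

For any fixed real number $\alpha$, consider the tilt
$$
k(a;\theta,w)=e^{\alpha\theta a}\,m'(\theta a+w)^{-1/2}. \tag{5}
$$
The constant $\alpha$ affects only the interpretation of $q$, which we take up in Section 5.

**Proposition 1.**

*(a) If the link is quadratic, then under the tilt (5) every $h_\rho$ is doubly robust at every $\theta\in\Theta$.*

*(b) If the link is not quadratic, there is a finite set $\Theta^*$ such that the following hold for every $\theta\in\Theta\setminus\Theta^*$ and every parametrization. First, some $h_\rho$ is not doubly robust at $\theta$. Second, if $\mathcal A=\{0,1\}$, then for each $\nu$, equation (2) has a nonzero solution $h$ for at most one $w\in\Omega$.*

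*In particular, for a binary exposure, an estimating function that is doubly robust throughout $\Theta$ exists in some parametrization if and only if the link is quadratic.*

Part (a) follows from a single identity. Since $m''/m'=V'(m)$, for $s\ne t$ we have
$$
(\partial_s+\partial_t)\log\frac{|m(s)-m(t)|}{\{m'(s)m'(t)\}^{1/2}}
=\frac{V\{m(s)\}-V\{m(t)\}}{m(s)-m(t)}-\frac{V'\{m(s)\}+V'\{m(t)\}}2 .
$$
The right side vanishes when $V$ has degree at most two. Hence there is a function $F$ such that
$$
m(s)-m(t)=F(s-t)\,\{m'(s)m'(t)\}^{1/2}.
$$
Take $s=\theta a+v$ and $t=\theta a+w$. Under (5), as functions of $a$,
$$
(m_v-m_w)\,\pi_v\ \propto\ e^{\alpha\theta a}(m_w')^{1/2}q\ \propto\ m_w'\,\pi_w .
$$
By (4), $\int h_\rho m_w'\pi_w\,da=0$, which gives (2). Part (b) is proved in Appendix 7.1.

## 3 Existence and Estimation

### 3.1 Discrete exposures

Additional exposure levels give more freedom in choosing both $h$ and the parametrization. This freedom is useful only if the translates of $m$ satisfy an algebraic relation.

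**Proposition 2.** *Let $\mathcal A=\{a_1,\dots,a_K\}$, and suppose that the $2^K$ functions*
$$
w\mapsto\prod_{j\in S}m(\theta a_j+w),\qquad S\subseteq\{1,\dots,K\}, \tag{6}
$$
*are linearly independent on $\Omega$. Then, for every parametrization and every $\nu$, equation (2) has only the solution $h=0$ for all but finitely many $w$. Hence no estimating function is doubly robust at $\theta$.*

*The functions (6) are linearly independent for every $\theta\neq0$ under the probit and Cauchy links. They are linearly independent for all but finitely many $\theta\in\Theta$ under the complementary log-log link.*

The proof is in Appendix 7.2.

**Remark 1.** Some links that are not quadratic become doubly robust at three exposure levels. Let $m(\eta)=\eta^2$ for $\eta>0$, and let $k=1$. Choose $b\ne0$ with $\sum_jb_j=\sum_jb_ja_j=0$, and set $h(a_j)=b_j/q(a_j)$. Then (2) holds, and the integral in (3) is $2\theta\sum_jb_ja_j^2$, which is nonzero for $\theta\ne0$. Proposition 2 therefore cannot be deduced from the binary case.

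### 3.2 Continuous exposures

The obstruction disappears when the exposure is continuous.

**Proposition 3.** *Let $\mathcal A=[0,1]$. For every link, there are a tilt $k(a;w)$ with values in $\{1,2\}$ and a bounded function $b(a;\theta,w)$ such that*
$$
h(a;\theta,w,q)=b(a;\theta,w)/q(a) \tag{7}
$$
*is doubly robust at every $\theta\in\Theta$. The map $(\theta,w)\mapsto b(\cdot\,;\theta,w)$ is smooth in the supremum norm.*

The proof, in Appendix 7.3, gives $k$ a jump whose location depends on $w$. Equation (2) then becomes a solvable integral equation for $b$.

For the probit link, there is also a closed form. Write $\Phi$ and $\varphi$ for the standard normal distribution function and density. Let $\beta\ge0$ be a nonzero smooth function with compact support in $(0,1/4)$. For $i,j\in\{0,1\}$, set $c_{ij}=i/4+j/2$ and $\psi_{ij}(a)=\beta(a-c_{ij})e^{\theta^2a^2/2}$. In (7), take
$$
k(a;\theta,w)=\exp\{\theta w\,I(a>1/2)/2\},\qquad
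b(a;\theta,w)=\sum_{i,j}(-1)^{i+j}e^{\theta wi/4}\,\psi'_{ij}(a). \tag{8}
$$
This tilt shifts the log odds of a high exposure by $\theta w/2$.

To verify (2), note that integration by parts gives
$$
\int\psi'_{ij}(a)\Phi(\theta a+v)\,da=\kappa(v)e^{-\theta c_{ij}v},\qquad 
\kappa(v)=-\theta\varphi(v)\int\beta(u)e^{-\theta uv}\,du.
$$
Up to a positive normalizing constant, the integral in (2) is therefore
$$
\kappa(v)\sum_{i,j}(-1)^{i+j}e^{\theta(w-v)i/4}-\kappa(w)\sum_{i,j}(-1)^{i+j}e^{\theta(v-w)j/2}=0 .
$$
Integrating by parts in (3) gives, again up to a positive constant,
$$
-\varphi(w)\int\beta(u)e^{-\theta uw}\sum_{i,j}(-1)^{i+j}\{1-\theta^2(u+c_{ij})^2-\theta w(u+c_{ij})\}\,du
=\frac{\theta^2}{4}\varphi(w)\int\beta(u)e^{-\theta uw}\,du.
$$
Thus (8) is doubly robust at every $\theta\ne0$.

### 3.3 Estimation

Let $h$ be either $h_\rho$ with a quadratic link and the tilt (5), or the function (7). Write $q_0(\cdot\mid x)$ for the true value of the second nuisance function. By (2), the conditional bias at working values $(w,q)$ is
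$$
\mathbb E(U\mid X=x)=\frac{\int h\,(m_v-m_w)\,k(a;\theta_0,v)\,\{q_0(a\mid x)-q(a)\}\,da}{\int k(a;\theta_0,v)\,q_0(a\mid x)\,da},\qquad v=\omega(x). \tag{9}
$$
Its absolute value is at most a constant times $|w-\omega(x)|\int|q(a)-q_0(a\mid x)|\,da$.

To allow flexible estimates of the nuisance functions, we use cross-fitting [4]. Split the sample into a fixed number $L\ge2$ of folds of equal size. Let $\hat\omega_{-l}$, $\hat q_{-l}$, and, where needed, $\hat\rho_{-l}$ be estimated without fold $l$. For observation $i$ in fold $l$, put $\hat\omega_i=\hat\omega_{-l}(X_i)$ and
$$
\hat U_i(\theta)=h\{A_i;\theta,\hat\omega_i,\hat q_{-l}(\cdot\mid X_i)\}\,\{Y_i-m(\theta A_i+\hat\omega_i)\},
$$
with $\rho=\hat\rho_{-l}(\cdot,X_i)$ in the case of $h_\rho$.

Let $\tilde\theta$ solve the monotone equation $\sum_iA_i\{Y_i-m(\theta A_i+\hat\omega_i)\}=0$. The proposed estimator $\hat\theta$ is the root of $\bar U(\theta)=n^{-1}\sum_i\hat U_i(\theta)$ that is closest to $\tilde\theta$. If either equation has no root in $\Theta$, any value may be used.

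## 4 Asymptotic Behavior, Inference, and Lower Bounds

We first show that the error of $\hat\theta$ is governed by the product of the two nuisance errors. With the fitted functions held fixed in the expectations, define
$$
\epsilon_1^2=\max_l\mathbb E\{\hat\omega_{-l}(X)-\omega(X)\}^2,\qquad
\epsilon_2^2=\max_l\mathbb E\int\{\hat q_{-l}(a\mid X)-q_0(a\mid X)\}^2\,da .
$$

**Proposition 4.** *Assume the regularity conditions in Appendix 7.4, and suppose that $\epsilon_1+\epsilon_2=o_p(1)$. Let $h_0$ and $U_i$ be evaluated at $\theta_0$, $\omega$, $q_0$, and the limiting weight $\rho_0$. Let $D=\mathbb E[h_0\,A\,m'\{\theta_0A+\omega(X)\}]$. Then $D>0$ and*
$$
\hat\theta-\theta_0=\frac1{nD}\sum_{i=1}^nU_i+O_p(\epsilon_1\epsilon_2)+o_p(n^{-1/2}).
$$
*If $\epsilon_1\epsilon_2=o_p(n^{-1/2})$, then $\sqrt n(\hat\theta-\theta_0)\to N(0,\sigma^2)$ in distribution, where $\sigma^2=\mathbb E(U_1^2)/D^2$. A consistent estimator of $\sigma^2$ is*
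$$
\hat\sigma^2=n^{-1}\sum_{i=1}^n\hat U_i(\hat\theta)^2\big/\bar U'(\hat\theta)^2 .
$$

When $\sigma>0$, this justifies the usual Wald interval. For a quadratic link with $\rho_0=m'/\operatorname{var}(Y\mid A,X)$, we have $\mathbb E(U_1^2)=D$, and $\sigma^2=1/D$ is the semiparametric efficiency bound [2].

The negative results in Propositions 1 and 2 concern estimating functions. We now show that no other kind of estimator avoids them. As in the structure-agnostic framework of [1, 6], the analyst is given estimates of the nuisance functions together with bounds on their errors.

Let $\mathcal A$ be finite, and take these estimates to be constants $w$ and $\nu$. Suppose that the outcome can take two values $y_0<y_1$ such that all the means $m(\theta a+v)$ lie between them, as is automatic for a binary outcome. Let $\mathcal M(\epsilon_1,\epsilon_2)$ be the set of laws $P$ satisfying (1), with parameters $(\theta_P,\omega_P)$, such that $X$ is uniform on $[0,1]$, $Y\in\{y_0,y_1\}$, and
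$$
\int_0^1\{\omega_P(x)-w\}^2dx\le\epsilon_1^2,\qquad
\sup_{x,a}\big|P(A=a\mid X=x)-\pi\{a;\theta_P,\omega_P(x),\nu\}\big|\le\epsilon_2 .
$$
The second condition measures the error in $\nu$ without requiring a metric on $\mathcal N$. For a tilt, it is equivalent up to constants to a uniform bound on the error in $q$.

**Proposition 5.** *Consider any parametrization for which $\pi(a;\theta,v,\nu)$ is Lipschitz in $\theta$ for each $a$ and $v$. Let $\theta^\circ$ be an interior point of $\Theta$, and suppose that $h=0$ is the only solution of (2) at $(\theta^\circ,w,\nu)$. Then there is $c>0$ such that, for all $n$, all $\epsilon_1,\epsilon_2\in(0,1]$, and every estimator $\hat\theta$,*
$$
\sup_{P\in\mathcal M(\epsilon_1,\epsilon_2)}P\big\{|\hat\theta-\theta_P|\ge c\min(\epsilon_1^2,\epsilon_2)\big\}\ge\frac12 .
$$

The proof is in Appendix 7.5. By Propositions 1 and 2, a suitable $\theta^\circ$ exists for all but finitely many $w$ in two settings. The first is a binary exposure with any link that is not quadratic. The second is any finite exposure with the probit, Cauchy, or complementary log-log link.

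In these settings, root-$n$ estimation over $\mathcal M(\epsilon_1,\epsilon_2)$ requires $\epsilon_1=O(n^{-1/4})$ unless the exposure model is already accurate at the parametric rate. For example, if $\epsilon_1=n^{-1/5}$ and $\epsilon_2=n^{-2/5}$, then $\epsilon_1\epsilon_2=o(n^{-1/2})$. Nevertheless, every estimator has worst-case error of order at least $n^{-2/5}$.

## 5 Examples

Up to affine changes of the outcome and of the linear predictor, the quadratic links are the canonical links of the six families classified by Morris [9]. They are the first six rows of Table 1. The outcome need not follow the corresponding distribution.

| Link | $V(\mu)$ | Finite exposure | Continuous exposure |
|---|---|---|---|
| Identity (normal) | $1$ | Yes, efficient | Yes, efficient |
| Log (Poisson) | $\mu$ | Yes, efficient | Yes, efficient |
| Logit (binomial) | $\mu(1-\mu)$ | Yes, efficient | Yes, efficient |
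| $-1/\mu$ (gamma) | $\mu^2$ | Yes, efficient | Yes, efficient |
| $\log\{\mu/(1+\mu)\}$ (negative binomial) | $\mu(1+\mu)$ | Yes, efficient | Yes, efficient |
| $\arctan\mu$ (hyperbolic secant) | $1+\mu^2$ | Yes, efficient | Yes, efficient |
| Probit, Cauchy, complementary log-log | Not quadratic | No | Yes |

*Table 1: Existence of an estimating function that is doubly robust throughout $\Theta$. "Efficient" means that the efficient score is doubly robust for every outcome variance.*

If $V$ has a real root $r$, the nuisance function $q$ can be fitted without an outcome model. Direct differentiation gives
$$
\frac{d}{d\eta}\log\frac{m'(\eta)^{1/2}}{|m(\eta)-r|}=-\frac{V'(r)}2 .
$$
Taking $\alpha=-V'(r)/2$ in (5) therefore makes $k$ proportional to $1/|m_w-r|$. If $p(a\mid x)$ is the density of $A$ given $X$, it follows that
$$
q_0(a\mid x)\ \propto\ |\mathbb E(Y-r\mid A=a,X=x)|\;p(a\mid x).
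$$
For the logit link, $r=1$ recovers the parametrization of [3, 17]. For the gamma and negative binomial links, $r=0$ amounts to fitting the exposure model with case weights $Y$.

## 6 Discussion

We have determined which links allow double robustness when the exposure is binary or continuous. For every exposure considered here, we have also determined which links allow it together with efficiency for all outcome variances. For exposures with three or more discrete levels, Proposition 2 settles the standard binary regression links. We have not listed all the links that, like the one in Remark 1, admit some doubly robust estimating function in that case.

Our results build on several earlier ideas. The first three rows of Table 1 are due to [11, 13, 3, 17], and the idea of tilting the exposure distribution comes from the last two of these. For the gamma link, the moment condition can be written linearly in $\omega$, so its double robustness also reflects the general role of affine moments [5]. Condition (2) is a model-specific form of the orthogonality conditions in [13, 19]; the new step is to solve it jointly for the estimating function and the parametrization. The odds ratio models of [3, 17] restrict the whole outcome distribution, and so they can be doubly robust for nonbinary outcomes in cases where the mean model (1) is not.

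Two qualifications are worth noting. First, our parametrizations act separately at each covariate value, as do those cited above. Second, Proposition 3 is an existence result. Under its tilt, a smooth model for $q$ asserts that the exposure density has a jump located by $\omega(X)$, which will rarely be plausible. The tilts (5) and (8) are easier to interpret. For a continuous exposure, the practical question is therefore whether the nuisance function that yields double robustness can be credibly modeled.

## 7 Appendix

### 7.1 Proof of Proposition 1(b)

Let $\mathcal S=m'''/m'-\tfrac32(m''/m')^2$ be the Schwarzian derivative of $m$. It equals $VV''-(V')^2/2$ evaluated at $m$, and the derivative of this expression is $VV'''$. Since the link is not quadratic, $\mathcal S$ is a nonconstant analytic function. The set
$$
\Theta^*=\{\theta\in\Theta:\ \mathcal S(\theta+v)=\mathcal S(v)\text{ for all }v\in\Omega\}
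$$
is therefore finite.

For distinct $w_1,w_2\in\Omega$ and $v\notin\{w_1,w_2\}$, put
$$
\chi(a,v)=\frac{m_v(a)-m_{w_1}(a)}{m_v(a)-m_{w_2}(a)} .
$$
Suppose that, for some constant $C\ne0$,
$$
\chi(1,v)=C\,\chi(0,v)\quad\text{for all }v\in\Omega\setminus\{w_1,w_2\}. \tag{10}
$$
The two sides are nondegenerate fractional linear transformations of $m(\theta+v)$ and $m(v)$. Such transformations preserve the Schwarzian derivative, so (10) implies $\theta\in\Theta^*$. It suffices to derive (10) from the failure of either claim. Fix $\nu$.

Suppose first that $\mathcal A=\{0,1\}$ and that (2) has nonzero solutions $h^{(1)},h^{(2)}$ at $w_1\neq w_2$. Then, for $i=1,2$,
$$
h^{(i)}(1)\,\pi_v(1)\{m_v(1)-m_{w_i}(1)\}=-h^{(i)}(0)\,\pi_v(0)\{m_v(0)-m_{w_i}(0)\}.
$$
Because $\pi_v>0$ and $m$ is strictly increasing, both coordinates of $h^{(i)}$ are nonzero. Dividing the two equations gives (10).

Next, let $\mathcal A$ be arbitrary and suppose that every $h_\rho$ satisfies (2). Fix $v\ne w$, and put $g=(m_v-m_w)\pi_v$ and $p_w=m_w'\pi_w$. Choose $a^*\in(0,1)$, outside $\mathcal A$ if $\mathcal A$ is finite. There is a weight $\rho$, constant on each side of $a^*$, with $\bar a_\rho=a^*$.

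Let $f$ be any bounded function with $\int f\,(a-a^*)p_w\,da=0$. For small $t$, the function $\rho+tf$ is also a weight, and $\bar a_{\rho+tf}=a^*$. Applying (2) to both weights gives $\int f\,(a-a^*)g\,da=0$. Thus the linear functional defined by $(a-a^*)g$ vanishes on the kernel of the one defined by $(a-a^*)p_w$. It follows that $g=\lambda(w,v)p_w$ almost everywhere, for a constant $\lambda(w,v)\neq0$.

Consequently, for any distinct $w_1,w_2$ and almost every $a$,
$$
\chi(a,v)=\frac{\lambda(w_1,v)}{\lambda(w_2,v)}\cdot\frac{p_{w_1}(a)}{p_{w_2}(a)} .
$$
Fix a third point $w_3$. The ratio $\chi(a,v)/\chi(a,w_3)$ is continuous in $a$ and almost everywhere constant on $\mathcal A$. Its values at $a=0$ and $a=1$ therefore agree, which is (10). ∎

### 7.2 Proof of Proposition 2

Fix $\theta$ and $\nu$, and regard functions on $\mathcal A$ as vectors in $\mathbb R^K$. Let $z(v)=\{m_v(a_j)\}_{j=1}^K$ and
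$$
\gamma(v)=\big(\pi_v,\ \operatorname{diag}\{z(v)\}\pi_v\big)\in\mathbb R^{2K},\qquad \Lambda=\operatorname{span}\{\gamma(v):v\in\Omega\}.
$$
A vector $h$ solves (2) at $w$ if and only if
$$
\big(-\operatorname{diag}\{z(w)\}h,\ h\big)\in\Lambda^\perp. \tag{11}
$$
If $\Lambda^\perp=\{0\}$, we are done. Otherwise, let the rows of $[P\ \ Q]$ be a basis of $\Lambda^\perp$, and define $M(z)=P+Q\operatorname{diag}(z)$ for $z\in\mathbb R^K$.

Let $r\geq1$ be the largest rank of $M(z)$, and choose an $r\times r$ minor that is not identically zero. Column $j$ of $M(z)$ is an affine function of $z_j$ alone. Evaluated at $z(w)$, the minor is therefore a nontrivial linear combination of the functions (6). It is analytic and not identically zero, so it has finitely many zeros in $\Omega$.

Take any other $w$, so that $M=M\{z(w)\}$ has rank $r$, and let $h$ solve (2). By (11), there is $y$ with $Q^\top y=h$ and $P^\top y=-\operatorname{diag}\{z(w)\}h$. Hence $y^\top M=0$. We also have $M\pi_w=0$, because $\gamma(w)\in\Lambda$.

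Suppose that $h_j\ne0$. The $j$th column $Q_j$ of $Q$ then satisfies $y^\top Q_j\ne0$, so it lies outside the column space of $M$. The unit vector $e_j$ satisfies $e_j^\top\pi_w>0$, so it lies outside the row space of $M$. Therefore
$$
M\{z(w)+e_j\}=M+Q_je_j^\top
$$
has rank $r+1$, which is a contradiction. Thus $h=0$.

It remains to check the three links. We use the following theorem of Ostrowski [10]; see also [7]. Let $\mathbb F$ be a field of meromorphic functions on a complex domain that contains the constants and is closed under differentiation. Suppose that $y_1,\dots,y_K$ are meromorphic on that domain, have derivatives in $\mathbb F$, and are algebraically dependent over $\mathbb F$. Then $\sum_jc_jy_j\in\mathbb F$ for some constants $c_j$ that are not all zero.

For $\theta\ne0$, the shifts $t_j=\theta a_j$ are distinct. A linear dependence among the functions (6) would extend analytically to an algebraic dependence among the $m(w+t_j)$.

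*Probit link.* Let $\mathbb F$ be generated over $\mathbb C$ by $w$, $e^{-w^2/2}$, and $e^{\tau w}$ for real $\tau$. Keep the dominant exponential in the numerator and in the denominator of a nonzero element of $\mathbb F$. As $w\to-\infty$, that element has the form
$$
R(w)\,e^{-\ell w^2/2+\tau w}\{1+O(e^{-\delta|w|})\},
$$
where $R$ is rational, $\ell$ is an integer, and $\delta>0$.

Suppose that a nontrivial combination $\sum_jc_j\Phi(w+t_j)$ lies in $\mathbb F$. Among its nonzero terms, the one with the largest $t_j$ dominates, with exponentially small relative error. Since $\Phi(x)/\varphi(x)\sim1/|x|$ as $x\to-\infty$, this ratio would equal a rational function up to an exponentially small error. Its asymptotic series $\sum_{i\ge0}(-1)^i(2i-1)!!\,|x|^{-2i-1}$ would then be the expansion of a rational function at infinity. This is impossible, because the series diverges for every $x$.

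*Cauchy link.* Here $m$ is an affine function of $\arctan$. Take $\mathbb F=\mathbb C(w)$ on the strip $|\operatorname{Im}w|<1$. The derivative of $\sum_jc_j\arctan(w+t_j)$ is a rational function with a nonzero residue at $\sqrt{-1}-t_j$ whenever $c_j\neq0$. The derivative of a rational function has no nonzero residue, so no nontrivial combination lies in $\mathbb F$.

*Complementary log-log link.* Here $1-m(\eta)=\exp(-e^\eta)$. The functions (6) have the same span as the functions $\exp(-e^w\sum_{j\in S}e^{\theta a_j})$. These are linearly independent when the $2^K$ sums in the exponents are distinct. The difference of any two such sums is a nonzero analytic function of $\theta$, and so it has finitely many zeros in $\Theta$. ∎

### 7.3 Proof of Proposition 3

Write $\Omega=[w_-,w_+]$, and let $\tau$ be the increasing affine map of $\Omega$ onto $[1/2,1]$. For a constant $\delta\in(0,1/2)$ to be chosen, take
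$$
k(a;v)=1+I\{a\le\delta\tau(v)\},\qquad
b(a)=\delta^{-1}\{I(a\ge1-\delta)-f(a/\delta)\,I(a\le\delta)\}.
$$
The function $f$ will depend on $(\theta,w)$. We seek it in the Banach space $\mathcal F$ of functions on $[0,1]$ that are constant on $[0,1/2)$ and continuous on $[1/2,1]$, with the supremum norm.

We have $m_v(a)-m_w(a)=(v-w)R(a,v)$, where
$$
R(a,v)=\int_0^1m'\{\theta a+w+s(v-w)\}\,ds
$$
is smooth in $(\theta,w,a,v)$ and bounded away from zero. The factor $q$ cancels in (2), so it is enough to have $\int b(a)k(a;v)R(a,v)\,da=0$ for every $v$. After division by $R(0,v)$, this equation becomes $T_\delta f=G$, where
$$
T_\delta f(v)=\int_0^1f(u)\,[1+I\{u\le\tau(v)\}]\,r(u,v)\,du,\qquad r(u,v)=\frac{R(\delta u,v)}{R(0,v)},
$$
and
$$
G(v)=\frac{1}{\delta R(0,v)}\int_{1-\delta}^1R(a,v)\,da .
$$
The operator $T_\delta$ maps $\mathcal F$ into $C^1(\Omega)$. The $C^1$ norm of $G$ is bounded uniformly in $(\delta,\theta,w)$.

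At $\delta=0$, the operator is $T_0f(v)=\int_0^1f+\int_0^{\tau(v)}f$. It has a bounded right inverse $T_0^+$. For $g\in C^1(\Omega)$, the function $T_0^+g$ equals $2g(w_-)-g(w_+)$ on $[0,1/2)$ and $(g\circ\tau^{-1})'$ on $[1/2,1]$.

We have $|r-1|+|\partial_vr|\le C\delta$, uniformly in all arguments. Moreover,
$$
\frac d{dv}(T_\delta-T_0)f(v)=\int_0^1f\,\partial_vr\,du+\int_0^{\tau(v)}f\,\partial_vr\,du+\tau'(v)\,f\{\tau(v)\}\,[r\{\tau(v),v\}-1].
$$
It follows that $\|T_\delta-T_0\|\le C'\delta$. For all sufficiently small $\delta$, we therefore have $\|T_\delta T_0^+-\mathrm{Id}\|\le1/2$ for every $(\theta,w)$. Then
$$
f=T_0^+(T_\delta T_0^+)^{-1}G
$$
solves $T_\delta f=G$, and $\|f\|_\infty\le C''$ for a constant that does not depend on $(\delta,\theta,w)$. Since $T_\delta$ and $G$ depend smoothly on $(\theta,w)$, so does $f$. This proves (2) and the smoothness claim.

Finally, the integral in (3) is a positive multiple of
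$$
\int b(a)\,k(a;w)\,a\,m_w'(a)\,da\ \ge\ (1-\delta)\min m'-2\delta C''\max m',
$$
where the extrema are taken over the compact range of $\theta a+w$. The right side is positive for sufficiently small $\delta$. ∎

### 7.4 Regularity conditions and proof of Proposition 4

We assume that $\theta_0$ is an interior point of $\Theta$, and that $\theta_0\ne0$ if (8) is used. For a constant $B$, we require $\mathbb E(Y^2\mid A,X)\le B$. The estimates $\hat\omega_{-l}$ take values in $\Omega$. The densities $q_0$ and $\hat q_{-l}$ take values in $[1/B,B]$. When $h_\rho$ is used, the weights $\hat\rho_{-l}$ take values in $[1/B,B]$ and converge in probability to a fixed function $\rho_0$, in the norm defining $\epsilon_2$.

Under these conditions, $h$ and its first two derivatives in $\theta$ are uniformly bounded. When $(w,q,\rho)$ changes by $(\Delta w,\Delta q,\Delta\rho)$, both $h(a)$ and $\partial_\theta h(a)$ change by at most a constant times
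$$
|\Delta w|+|\Delta q(a)|+|\Delta\rho(a)|+\int(|\Delta q|+|\Delta\rho|)\,da .
$$
These bounds follow from (4) and (7), whose denominators are bounded away from zero.

The conditional density of $A$ is bounded. Hence, conditionally on the training folds, $\hat U_i(\theta_0)$ and $\hat U_i'(\theta_0)$ are within $o_p(1)$ in mean square of their values at $(\omega,q_0,\rho_0)$. By (9) and the Cauchy–Schwarz inequality, the conditional mean of $\hat U_i(\theta_0)$ is at most $C\epsilon_1\epsilon_2$ in absolute value. Applying Chebyshev's inequality in each fold gives
$$
\bar U(\theta_0)=n^{-1}\sum_iU_i+O_p(\epsilon_1\epsilon_2)+o_p(n^{-1/2}),\qquad \bar U'(\theta_0)=-D+o_p(1).
$$
For the second relation, we used that $(\partial_\theta h_0)[Y-m\{\theta_0A+\omega(X)\}]$ has mean zero. We have $D>0$ because the integral in (3) is positive in each construction.

The first two derivatives of $\hat U_i$ are bounded by $C(1+|Y_i|)$, uniformly in $\theta$. With probability tending to one, $\bar U'\le-D/2$ on a fixed neighborhood of $\theta_0$. On that neighborhood, $\bar U$ then has a unique root, and this root converges to $\theta_0$.

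The equation defining $\tilde\theta$, divided by $n$, has value $O_p(n^{-1/2}+\epsilon_1)$ at $\theta_0$ and slope at most $-(\min m')\,n^{-1}\sum_iA_i^2$. Thus $\tilde\theta$ is consistent, and $\hat\theta$ equals the root just identified with probability tending to one. The mean value theorem gives the stated expansion, and the central limit theorem gives the limiting distribution.

The mean-square and derivative bounds also give $n^{-1}\sum_i\{\hat U_i(\hat\theta)-U_i\}^2=o_p(1)$ and $\bar U'(\hat\theta)=-D+o_p(1)$. Hence $\hat\sigma^2\to\sigma^2$ in probability. ∎

### 7.5 Proof of Proposition 5

We construct two mixtures of covariate strata that have different coefficients but the same average law of $(A,Y)$. We then hide the strata in a fine partition of the covariate space, a device familiar from [12].

Use the notation of Appendix 7.2 at $\theta^\circ$, and let
$$
\Lambda_w=\{(u,\operatorname{diag}\{z(w)\}u):u\in\mathbb R^K\}.
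$$
The orthogonal complement of $\Lambda_w$ consists of the vectors $(-\operatorname{diag}\{z(w)\}h,h)$. By (11), the hypothesis therefore says that $\Lambda+\Lambda_w=\mathbb R^{2K}$. Choose $v_1,\dots,v_s$ such that $\gamma(v_1),\dots,\gamma(v_s)$ span $\Lambda$, and put $v_0=w$.

Because $Y$ takes two values, a law of $(A,Y)$ is determined linearly by the vector with entries $P(A=a_j)$ and $\mathbb E\{YI(A=a_j)\}$. Thus $\gamma(v)$ represents the law with exposure distribution $\pi_v$ and means $m(\theta^\circ a+v)$. For small $t>0$, let $\gamma_t(v)$ represent the law with the same exposure distribution and means $m\{(\theta^\circ+t)a+v\}$. Then $\|\gamma_t(v)-\gamma(v)\|\le C_1t$.

Since $\Lambda+\Lambda_w=\mathbb R^{2K}$, there is a constant $C_2$ such that every vector $d$ with $\|d\|\le C_1t$ can be written as
$$
d=(u,\operatorname{diag}\{z(w)\}u)+\sum_{i=1}^sb_i\gamma(v_i),\qquad \|u\|_1\le C_2t,\quad |b_i|\le C_2t .
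$$
Let $p_i=C_2t$ for $i\ge1$, and let $p_0=1-sC_2t$. Apply this decomposition to $d=\sum_{i=0}^sp_i\{\gamma_t(v_i)-\gamma(v_i)\}$, and define
$$
p_i'=p_i+b_i\ \ (i\ge1),\qquad p_0'=p_0+\sum_ju_j,\qquad \tilde\pi=(p_0\pi_w+u)/p_0' .
$$
Then
$$
\sum_{i=0}^sp_i\gamma_t(v_i)=p_0'\,\big(\tilde\pi,\operatorname{diag}\{z(w)\}\tilde\pi\big)+\sum_{i=1}^sp_i'\gamma(v_i). \tag{12}
$$
For sufficiently small $t$, all the weights are nonnegative and $\tilde\pi$ is a positive probability vector within $O(t)$ of $\pi_w$. Summing the first $K$ coordinates of (12) shows that $\sum_ip_i'=1$.

Every component on the left of (12) has coefficient $\theta^\circ+t$, and every component on the right has coefficient $\theta^\circ$. On either side, the components with intercept different from $w$ have total weight at most $2sC_2t$. Each component's exposure distribution is also within $O(t)$ of the one prescribed by $\nu$ at that component's parameters. On the left this follows from the Lipschitz assumption, and on the right from the bound on $\tilde\pi$.

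Now divide $[0,1]$ into $N$ equal cells. For either side of (12), divide each cell into intervals with lengths proportional to the weights. Shift these intervals cyclically within the cell by a uniform random amount, independently across cells. On each interval, let $(A,Y)$ given $X$ follow the corresponding component. If $t=c'\min(\epsilon_1^2,\epsilon_2)$ for a sufficiently small constant $c'$, every law obtained in this way lies in $\mathcal M(\epsilon_1,\epsilon_2)$.

Average the law of the sample over the random shifts. Given values $X_1,\dots,X_n$ in distinct cells, the pairs $(A_i,Y_i)$ are independent with the common law (12), under both constructions. The two averaged laws are therefore within $n^2/N$ of each other in total variation. Since their coefficients differ by $t$, every estimator satisfies
$$
\sup_{P\in\mathcal M(\epsilon_1,\epsilon_2)}P\big(|\hat\theta-\theta_P|\ge t/2\big)\ge\frac12\Big(1-\frac{n^2}N\Big).
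$$
Letting $N\to\infty$ proves the result with $c=c'/2$. ∎
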